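# An elementary proof of the ill-posedness of the stationary Navier–Stokes equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii proved that the stationary Navier–Stokes equations on $\mathbb R^2$ are ill-posed from $\dot B^{2/p-3}_{p,1}$ to $\dot B^{2/p-1}_{p,1}$ for all $1\le p\le 2$. His proof rests on a long-time analysis of the nonstationary equations. We give a one-page proof that uses only the stationary equation, Plancherel's theorem, and the inequalities of Bernstein and Cauchy–Schwarz. The two components of a solution must have equal $L^2$ norms, while a small solution is close to the Stokes flow in relative $L^2$ error. These facts are incompatible when the Stokes flow is an elliptical vortex. In a separate supplement we show that, for a dense set of forces, there is no solution of any size.

## 1. Introduction

### Setting

Consider, for real vector fields on $\mathbb R^2$,
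$$
-\Delta U+(U\cdot\nabla)U+\nabla P=F,\qquad \operatorname{div}U=0 .
$$
Let $\mathbb P$ be the Helmholtz projection. As in [4], a *solution* with force $F$ is a field $U$ satisfying
$$
U=V-(-\Delta)^{-1}\mathbb P\operatorname{div}(U\otimes U),\qquad V:=(-\Delta)^{-1}\mathbb PF. \tag{1}
$$
We call $V$ the *Stokes flow* of $F$.

Let $\Delta_j$ be the usual Littlewood–Paley operators, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. For $1\le p\le2$, the critical Besov spaces $S_p=\dot B^{2/p-1}_{p,1}$ and $D_p=\dot B^{2/p-3}_{p,1}$ consist of the tempered distributions $f=\sum_{j\in\mathbb Z}\Delta_jf$ for which, respectively,
$$
\|f\|_{S_p}=\sum_j2^{(2/p-1)j}\|\Delta_jf\|_p,\qquad
\|f\|_{D_p}=\sum_j2^{(2/p-3)j}\|\Delta_jf\|_p
$$
is finite.

**Theorem 1** (Fujii [4, Theorem 1.2 in the introduction's main statement]). *Let $1\le p\le2$. There exist $\delta_0>0$, an integer $N_0$, and forces $F_N\to0$ in $D_p$ such that, for $N\ge N_0$, every solution $U\in S_p$ with force $F_N$ satisfies $\|U\|_{S_p}\ge\delta_0$.*

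Thus there are arbitrarily small forces with no small solution. In particular, no solution map from a neighbourhood of $0$ in $D_p$ to $S_p$ can send $0$ to $0$ and be continuous there, so the problem is ill-posed.

### Previous work

In dimension $n\ge3$, the problem is well-posed in the corresponding critical spaces for $1\le p<n$, by Kaneko, Kozono and Shimizu [8]. In the plane, the bilinear estimate behind that result fails [5].

The only earlier proof of Theorem 1 that I know is the one in [4]. It passes to the nonstationary equations and has four parts:

1. Paraproduct estimates in Chemin–Lerner spaces, with the dependence of the constants on the exponents tracked.
2. A norm-inflating solution on the time interval $[0,4^N]$, built from two Picard iterates and a fixed point argument for the remainder.
3. A second fixed point argument, giving a global solution near a hypothetical small steady state.
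4. A uniqueness argument identifying these two solutions.

More recently, Fujii [6] proved non-uniqueness of small steady solutions in $\dot B^0_{2,q}(\mathbb R^2)$ for $q>1$.

### What is new

The main contribution is a direct proof of Theorem 1 that uses none of these four parts. It gives the following explicit form. Write $\nabla^\perp=(-\partial_2,\partial_1)$.

**Theorem 2.** *Let $\psi(x)=e^{-4x_1^2-x_2^2}$ and $F^0=-\Delta\nabla^\perp\psi$. Then $F^0\in D_p$ for all $1\le p\le2$. There is $\delta_0>0$, independent of $p$, such that for $0<\varepsilon\le1/10$ every solution $U\in S_p$ with force $\varepsilon F^0$ satisfies $\|U\|_{S_p}\ge\delta_0$.*

Theorem 1 follows with $F_N=F^0/N$ and $N_0=10$. **The complete proof is in Section 2.**

Theorem 1 leaves open whether every small force has some solution in $S_p$, possibly a large one. Section 3 shows that this is false. That result appears to be new, and it is not needed for Theorems 1 and 2.

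**Theorem 3.** *For $1\le p\le2$, the forces for which (1) has no solution at all in $S_p$ are dense in $D_p$.*

### Sources of the ideas

It is classical that fast spatial decay forces the matrix $\int U\otimes U$ to be scalar. This goes back to Dobrokhotov and Shafarevich [3]. Guillod [7] studies the resulting compatibility conditions for steady planar flows. Anisotropic forces are also used in [4].

Bjorland, Brandolese, Iftimie and Schonbek [2] applied this obstruction to small multiples of a force with anisotropic Stokes flow. They obtained non-existence results in $L^p(\mathbb R^3)$ for $p\le3/2$. We follow the same strategy, but their comparison of $U$ with $V$ relies on three-dimensional bilinear estimates.

The new step is inequality (6) below, which makes this comparison in the plane in one line. It involves the Fourier norm used by Lei and Lin [9]. A related pairing of an $\ell^1$ norm with an $\ell^\infty$ norm appears in the uniqueness arguments of [4, 6].

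## 2. Proof of Theorems 1 and 2

We use the unitary Fourier transform $\hat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f(x)\,dx$ and the norm
$$
\|f\|_*=\int_{\mathbb R^2}\frac{|\hat f(\xi)|}{|\xi|}\,d\xi .
$$
By Cauchy–Schwarz, $\|\Delta_jf\|_*\le(2\pi\log4)^{1/2}\|\Delta_jf\|_2$. Bernstein's inequality [1, Lemma 2.1] gives $\|\Delta_jf\|_2\le C2^{(2/p-1)j}\|\Delta_jf\|_p$, with $C$ independent of $p\in[1,2]$. Summing over $j$, we obtain
$$
\|f\|_2+\|f\|_*\le C_0\|f\|_{S_p},\qquad1\le p\le2, \tag{2}
$$
with $C_0$ independent of $p$. This is all that we need to know about $S_p$.

**Proposition.** *Let $U=(U_1,U_2)$ and $V=(V_1,V_2)\ne0$ belong to $L^2(\mathbb R^2;\mathbb R^2)$ and satisfy (1). Then*
$$
\|U-V\|_*\ \ge\ 2\pi\,\frac{\big(\|V_2\|_2-\|V_1\|_2\big)^2}{\|V\|_2^2}. \tag{3}
$$

Note that the right side does not change when $V$ is multiplied by a small constant.

*Proof.* Put $W=U-V$. For $\xi\ne0$, write $\omega=\xi/|\xi|$ and $\omega^\perp=(-\omega_2,\omega_1)$. The symbol of $\mathbb P$ is the orthogonal projection onto $\omega^\perp$, and $U\otimes U\in L^1$. Hence the Fourier transform of (1) gives, for almost every $\xi$,
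$$
|\xi|\,|\hat W(\xi)|=g(\xi):=\frac1{2\pi}\left|\int e^{-ix\cdot\xi}\,(U\cdot\omega)(U\cdot\omega^\perp)\,dx\right|\le\frac{\|U\|_2^2}{4\pi}. \tag{4}
$$
The last inequality holds because $|(U\cdot\omega)(U\cdot\omega^\perp)|\le|U|^2/2$.

*Step 1: the components of $U$ have equal norms.* By Plancherel's theorem and (4),
$$
\int_0^\infty\left(\int_{S^1}g(r\omega)^2\,d\omega\right)\frac{dr}r=\|W\|_2^2<\infty .
$$
By dominated convergence, the inner integral tends to $\int_{S^1}a_U(\omega)^2\,d\omega$ as $r\to0$, where
$$
a_U(\omega):=\frac1{2\pi}\int(U\cdot\omega)(U\cdot\omega^\perp)\,dx .
$$
Since $\int_0^1dr/r=\infty$, this limit is zero. As $a_U$ is continuous, it vanishes identically. At $\omega=(1,1)/\sqrt2$, the integrand defining $a_U$ is $(U_2^2-U_1^2)/2$. Therefore
$$
\|U_1\|_2=\|U_2\|_2=:m. \tag{5}
$$
We have $m>0$, because $U=0$ would give $V=0$ in (1).

*Step 2: an upper bound for $W$.* By (4) and (5), $|\hat W(\xi)|\le m^2/(2\pi|\xi|)$. Apply this to one of the two factors in $|\hat W|^2$:
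$$
\|W\|_2^2=\int|\hat W|^2\,d\xi\le\frac{m^2}{2\pi}\,\|W\|_* . \tag{6}
$$

*Step 3: a lower bound for $W$.* Let $v_i=\|V_i\|_2$. By (5) and the triangle inequality, $|m-v_i|\le\|W_i\|_2$. Hence
$$
m\,|v_2-v_1|=\big|v_2(m-v_1)-v_1(m-v_2)\big|\le v_2\|W_1\|_2+v_1\|W_2\|_2\le\|V\|_2\|W\|_2 .
$$
Square this, insert (6), and cancel $m^2$. The result is (3). ∎

*Proof of Theorem 2.* The components of $F^0$ are combinations of third derivatives of a Schwartz function, so $\|\Delta_jF^0\|_p\le C\min(2^{3j},1)$. Thus $2^{(2/p-3)j}\|\Delta_jF^0\|_p\le C2^{-|j|}$, and $F^0\in D_p$.

The Stokes flow of $\varepsilon F^0$ is $V=\varepsilon\nabla^\perp\psi$. Since $\psi$ is a radial function of $(2x_1,x_2)$, we have $\|V_2\|_2=2\|V_1\|_2$. So the right side of (3) equals $2\pi/5$. Since $\hat\psi>0$,
$$
\|V\|_*=\varepsilon\int\hat\psi\,d\xi=2\pi\varepsilon\,\psi(0)=2\pi\varepsilon .
$$

Let $U\in S_p$ be a solution, with $0<\varepsilon\le1/10$. By (2), $U\in L^2$, so the Proposition applies and
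$$
C_0\|U\|_{S_p}\ge\|U\|_*\ge\|U-V\|_*-\|V\|_*\ge\frac{2\pi}5-2\pi\varepsilon\ge\frac\pi5 .
$$
Take $\delta_0=\pi/(5C_0)$. This proves Theorem 2, and hence Theorem 1. ∎

**Remarks.**

1. We used (1) only through its Fourier transform on $\xi\ne0$. So the proof does not depend on any convention for $(-\Delta)^{-1}$ modulo polynomials.

2. The Gaussian is only an example. The operator $(-\Delta)^{-1}\mathbb P$ maps $D_p$ boundedly to $S_p$, since its symbol is homogeneous of degree $-2$ and smooth away from $0$. By (2) and (3), the conclusion of Theorem 2 holds for all small nonzero multiples of any $F\in D_p$ with $\|V_1\|_2\ne\|V_2\|_2$, with $\delta_0$ depending on $F$. Such forces form an open dense subset of $D_p$, because $\|V_2\|_2^2-\|V_1\|_2^2$ is a nonzero continuous quadratic form in $F$. Replacing the Gaussian by a radial bump function of $(2x_1,x_2)$ gives examples in $C_c^\infty$.

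## 3. Supplement: forces with no solution of any size

We now prove Theorem 3. The idea is to place anisotropic vortices at a lacunary sequence of frequencies. Every element of $S_p$ is small at high frequencies, so no smallness assumption on $U$ will be needed.

### The force

Take a nonzero real radial function $\gamma$ with $\hat\gamma\in C_c^\infty(\{1<|\xi|<2\})$, and let $\Psi=\nabla^\perp[\gamma(2x_1,x_2)]$. Then $\hat\Psi$ is supported in $1\le|\xi|\le4$. Also $\|\Psi_2\|_2=2\|\Psi_1\|_2>0$, so $a_\Psi\not\equiv0$ in the notation of Section 2. Put
$$
\lambda_k=2^{8^k},\qquad\Psi^k(x)=\lambda_k\Psi(\lambda_kx),\qquad F^\sharp=-\Delta\sum_{k\ge1}2^{-k}\Psi^k .
$$
Since $\lambda_k=\lambda_{k-1}^8$, the Fourier supports of the $\Psi^k$ lie in disjoint shells $\lambda_k\le|\xi|\le4\lambda_k$. By dyadic scale invariance, $\|\Delta\Psi^k\|_{D_p}=\|\Delta\Psi\|_{D_p}$. Hence $F^\sharp\in D_p$.

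The forces $G\in D_p$ with compactly supported Fourier transform are dense in $D_p$. So it suffices to show that, for such $G$ and any real $t\ne0$, the force $G+tF^\sharp$ has no solution in $S_p$. Its Stokes flow is
$$
V=H+t\sum_{k\ge1}2^{-k}\Psi^k\in S_p,
$$
where $H\in S_p$ and $\hat H$ has compact support.

Suppose that $U\in S_p$ is a solution. Let $W=U-V$, and let $g$ be as in (4). For $A,B\in L^2$ and $\xi\neq0$, define
$$
Q[A,B](\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}(A\cdot\omega)(B\cdot\omega^\perp)\,dx .
$$
Then $|Q[A,B]|\le|\hat A|*|\hat B|$ and $g=|Q[U,U]|$. We will compare $g$ with $q:=|Q[V,V]|$. Set
$$
L_k=10\lambda_{k-1},\qquad R_k=\{\lambda_k^{1/4}\le|\xi|\le\lambda_k^{1/2}\}.
$$
From now on $k$ is large, so that $R_k\subset\{|\xi|\ge L_k\}$. Constants may depend on $U$, $G$, $t$ and $\Psi$, but not on $k$ or $\xi$.

### Step 1: the size of $q$

We claim that, as $k\to\infty$,
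$$
q\le C4^{-k}\ \text{ on }\{|\xi|\ge L_k\},\qquad
4^kq(\xi)=\tfrac43t^2|a_\Psi(\omega)|+o(1)\ \text{ uniformly on }R_k. \tag{7}
$$

Write $V=V^-+V^+$ with $V^+=t\sum_{l\ge k}2^{-l}\Psi^l$. The Fourier transform of $V^-$ is supported in $|\xi|\le4\lambda_{k-1}$, so $Q[V^-,V^-]=0$ for $|\xi|\ge L_k$. Since $\|V^-\|_2\le C$, each of the two mixed terms is bounded by
$$
\|\widehat{V^-}\|_1\,\|\widehat{V^+}\|_\infty\le C\lambda_{k-1}/\lambda_k=o(4^{-k}).
$$
Also $|Q[V^+,V^+]|\le\|V^+\|_2^2\le C4^{-k}$. This proves the first assertion in (7).

By scaling and the triangle inequality, $\big\||x|^{1/2}V^+\big\|_2^2\le C4^{-k}/\lambda_k$. Using $|e^{-ix\cdot\xi}-1|\le|x||\xi|$, we obtain on $R_k$
$$
\big|Q[V^+,V^+](\xi)-a_{V^+}(\omega)\big|\le C4^{-k}\lambda_k^{-1/2}.
$$
The Fourier supports of the $\Psi^l$ are disjoint, so
$$
a_{V^+}=t^2\sum_{l\ge k}4^{-l}a_\Psi=\tfrac43t^24^{-k}a_\Psi .
$$
This proves the second assertion.

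### Step 2: a bound for $g-q$

We have $Q[U,U]-Q[V,V]=Q[U,W]+Q[W,V]$, and $|\hat W|=g/|\xi|$ almost everywhere. Therefore
$$
|g(\xi)-q(\xi)|\le\int h(\eta)\,\frac{g(\xi-\eta)}{|\xi-\eta|}\,d\eta,\qquad h:=|\hat U|+|\hat V|. \tag{8}
$$

By (2), $\int h(\eta)|\eta|^{-1}d\eta<\infty$. Moreover,
$$
|\eta|h(\eta)\le g(\eta)+2|\eta||\hat V(\eta)|\to0\qquad\text{as }|\eta|\to\infty .
$$
Indeed, $g\to0$ by the Riemann–Lebesgue lemma. Outside the support of $\hat H$, the function $|\eta||\hat V(\eta)|$ is at most $C2^{-l}$ on the $l$-th shell and vanishes between the shells.

It follows that, for $s\in\{0,\tfrac12\}$,
$$
\int\frac{h(\eta)}{|\xi-\eta|^{1+s}}\,d\eta=o(|\xi|^{-s})\qquad\text{as }|\xi|\to\infty. \tag{9}
$$
To see this, split the integral into two regions.

- Where $|\xi-\eta|<|\xi|/2$, we have $h(\eta)=o(1/|\xi|)$ uniformly, and the kernel has integral $C|\xi|^{1-s}$.
- Where $|\xi-\eta|\ge|\xi|/2$, we have $|\xi|+|\eta|\le5|\xi-\eta|$. This region contributes at most $C|\xi|^{-s}\int h(\eta)(|\xi|+|\eta|)^{-1}d\eta$. The last integral tends to $0$ by dominated convergence.

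### Step 3: the contradiction

Define
$$
w_k(\xi)=4^{-k}+(L_k/|\xi|)^{1/2},\qquad\mu_k=\sup_{\xi\ne0}\frac{g(\xi)}{w_k(\xi)} .
$$
Each $\mu_k$ is finite because $g$ is bounded. Insert $g\le\mu_kw_k$ into the right side of (8) and apply (9). We obtain numbers $\theta_k\to0$ such that
$$
|g-q|\le\theta_k\mu_kw_k\qquad\text{on }\{|\xi|\ge L_k\}. \tag{10}
$$

For $|\xi|\ge L_k$, (7) and (10) give $g/w_k\le C+\theta_k\mu_k$. For $|\xi|\le L_k$, we have $w_k\ge1$, so $g/w_k\le\|g\|_\infty$. Thus $\mu_k\le C+\theta_k\mu_k$, and $\mu_k$ stays bounded as $k\to\infty$.

On $R_k$ we have $w_k\le4^{-k}+(10/\lambda_{k-1})^{1/2}\le2\cdot4^{-k}$. Hence (7) and (10) yield
$$
4^kg(\xi)=\tfrac43t^2|a_\Psi(\omega)|+o(1)\qquad\text{uniformly on }R_k .
$$
Since $a_\Psi\not\equiv0$, integration in polar coordinates gives a constant $c>0$ such that, for all large $k$,
$$
\|W\|_*\ge\int_{R_k}\frac{g(\xi)}{|\xi|^2}\,d\xi\ge c\,4^{-k}\log\lambda_k=c\,2^k\log2 .
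$$
Letting $k\to\infty$ gives $\|W\|_*=\infty$. This contradicts (2), because $W\in S_p$. Theorem 3 is proved. ∎

## References

[1] H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] C. Bjorland, L. Brandolese, D. Iftimie and M. E. Schonbek, *$L^p$-solutions of the steady-state Navier–Stokes equations with rough external forces*, Comm. Partial Differential Equations 36 (2011), 216–246; arXiv:0904.3928.

[3] S. Yu. Dobrokhotov and A. I. Shafarevich, *Some integral identities and remarks on the decay at infinity of the solutions to the Navier–Stokes equations in the entire space*, Russian J. Math. Phys. 2 (1994), 133–135.

[4] M. Fujii, *Ill-posedness of the two-dimensional stationary Navier–Stokes equations on the whole plane*, Ann. PDE 10 (2024); arXiv:2304.08367.

[5] M. Fujii, *Counter examples for bilinear estimates related to the two-dimensional stationary Navier–Stokes equation*, arXiv:2304.08355 (2023).

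[6] M. Fujii, *Non-unique $L^2$ solutions to the stationary Navier–Stokes equations on the whole plane*, arXiv:2608.17456 (2026).

[7] J. Guillod, *Steady solutions of the Navier–Stokes equations in the plane*, arXiv:1511.03938 (2015).

[8] K. Kaneko, H. Kozono and S. Shimizu, *Stationary solution to the Navier–Stokes equations in the scaling invariant Besov space and its regularity*, Indiana Univ. Math. J. 68 (2019), 857–880.

[9] Z. Lei and F. Lin, *Global mild solutions of Navier–Stokes equations*, Comm. Pure Appl. Math. 64 (2011), 1297–1304.
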